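\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Om}{\overline{\Omega}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Moist convection in three dimensions]{Global existence for moist convection in three-dimensional semi-geostrophic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
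We study the three-dimensional semi-geostrophic equations with moisture, in which vapour in excess of saturation condenses at once and irreversibly. Existence of solutions was known only for a single column. We prove global existence of weak Lagrangian solutions in any bounded domain, for large data which may be conditionally unstable. The pressure, temperature and geostrophic wind are deterministic and continuous in time, and the condensation law holds exactly along almost every trajectory. Parcels convect by jumping across energy barriers whose height can be prescribed to be arbitrarily small. Data which no such barrier protects are first adjusted at $t=0$. We also prove an energy identity and a weak-strong uniqueness theorem.
\end{abstract}
\maketitle

\noindent\textbf{Key words}: Semi-geostrophic equations, moist convection, optimal transport, Lagrangian solutions, rate-independent evolution.

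\noindent\textbf{AMS subject classifications}: 35D30, 35Q86, 49Q22, 86A10.

\section{Introduction}

This paper concerns the interaction of moist convection with large scale atmospheric flow. A weather system lifts moist air to saturation. The latent heat then released can carry parcels abruptly to a much higher level, and it alters the pressure and wind which caused the lifting. The semi-geostrophic equations with moisture are a basic inviscid model of this feedback. Models of this type have been used to study slantwise convection and moist fronts, for instance by Shutts \cite{Shutts} and Holt \cite{Holt}.

The dry equations have a well developed theory, based on the convexity principle of Cullen and Purser \cite{CP}. Global weak solutions were obtained in dual variables by Benamou and Brenier \cite{BB}, in Lagrangian variables by Cullen and Feldman \cite{CF}, and in Eulerian variables by Ambrosio \emph{et al.} \cite{ACDF}. Loeper \cite{Loeper} and Feldman and Tudorascu \cite{FT1} treated singular data.

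To our knowledge, the rigorous theory of the moist equations has been confined to one space dimension. Goldman \cite{Goldman} formulated the three-dimensional system and studied its reduction to a vertical column for special data. Cheng, Cheng, Cullen, Norbury and Turner \cite{CCCNT} proved that the column has measure valued solutions for general data, using the algorithm of Bokhove \emph{et al.} \cite{report}; see also \cite{QJ}. In these works the lifting is prescribed, so the feedback is absent. Multidimensional results for other models with saturation, such as \cite{CHKTZ}, rely on viscosity and diffusion.

The proof in \cite{CCCNT} rests on two facts about a column. A parcel rises only while it is being heated, so its height has bounded variation. Also, parcels overtake one another at a bounded rate, which gives continuity in time. Neither is available in three dimensions. Unsaturated parcels rise and sink with the flow, and convection in one place lifts air elsewhere, which may convect in turn.

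Our aim is to prove global existence for the full three-dimensional system (Theorem \ref{main}). We assume no smallness, symmetry or regularity of the boundary, and no bound on the potential vorticity. The data may store any amount of convective energy. Given any $\kappa>0$, we construct a solution, continuous in time, in which no parcel crosses an energy barrier higher than $\kappa$. For small $\kappa$ it coincides with the classical solution, when there is a sufficiently regular one which is stable in its saturated region (Theorem \ref{ws}). The threshold is a difference from \cite{CCCNT}, and Remark \ref{scope} describes what it costs.

There are three main steps. A maximum principle for optimal transport potentials shows that convection cannot trigger itself within one time step. Letting the threshold fall with the accumulated rainfall, in the manner of an inverse Cantor function, then excludes instantaneous chain reactions made of many steps. Finally, we recover the condensation law in the limit from the energy balance, with no compactness for the trajectories.

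The energy we use is of the kind introduced by Lorenz \cite{Lorenz}; variational principles for a moist column appear in \cite{Goldman,QJ}. Combining a stability condition with an energy inequality is a standard method for rate-independent systems \cite{MR}. Our notion of stability is adapted from the $\eps$-stability of Larsen \cite{Larsen} in fracture mechanics.

The paper is organized as follows. In section 2 we state the equations and identify their energy. In section 3 we construct discrete solutions, and in section 4 we estimate them. In section 5 we define weak Lagrangian solutions and state the main theorems. Existence is proved in section 6 and weak-strong uniqueness in section 7. The appendix contains a lemma on functions of one variable.

\section{Definition of the problem}

Let $\Omega\subset\R^3$ be bounded, open and connected, and scale Lebesgue measure $dx$ so that $\Omega$ has mass one. We write $x=(x_h,x_3)$ and $z=x_3$, and let $[z_-,z_+]$ be the range of $z$ on $\Om$. Let $J(a,b)=(-b,a)$ and $D_t=\partial_t+u\cdot\nabla$, where $u$ is tangent to $\partial\Omega$. With the physical constants scaled to one, the equations are
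\begin{align}
&X=(Y,\theta)=\nabla P,\qquad P(t,\cdot)\text{ convex},\label{e1}\\
&D_tY=J(Y-x_h),\qquad \nabla\cdot u=0,\label{e2}\\
&D_t(\theta+q)=0,\qquad q\le Q^{sat}(\theta,z,t),\label{e3}\\
&D_t\theta=\begin{cases}0&\text{if }q<Q^{sat}(\theta,z,t),\\
[D_t(Q^{sat}(\theta,z,t))]^-&\text{if }q=Q^{sat}(\theta,z,t).\end{cases}\label{e4}
\end{align}
Here $P-|x_h|^2/2$ is the pressure, $J(Y-x_h)$ the geostrophic wind, $\theta$ the potential temperature and $q$ the moisture content. As in \cite{CCCNT}, $Q^{sat}$ is any smooth function on $\R^3$ with $\partial_\theta Q^{sat}>0$ and $\partial_zQ^{sat}<0$. The column model is the case in which $Y=x_h$ and $\theta,q$ do not depend on $x_h$.

Each parcel conserves $s=\theta+q$. Following \cite{CCCNT}, let $\Theta(s,z,t)$ be the solution $\theta$ of $\theta+Q^{sat}(\theta,z,t)=s$. It is smooth and $\partial_z\Theta>0$. We modify it for $z\notin[z_-,z_+]$, keeping these properties, so that $z\mapsto\Theta$ maps onto $\R$. Let $\theta\mapsto Z(s,\theta,t)$ be the inverse, which is the condensation level of the parcel. For $z\in[z_-,z_+]$,
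\[
q\le Q^{sat}(\theta,z,t)\iff\theta\ge\Theta(s,z,t)\iff z\le Z(s,\theta,t),
\]
and likewise with equalities. The condensation law can be written without derivatives.

\begin{lem}\label{runmax}
Let $z(t)\in[z_-,z_+]$ and $\theta(t)$ be Lipschitz, and let $q=s-\theta$. Then \eqref{e3} and \eqref{e4} hold along this trajectory for a.e.\ $t$ if and only if
\[
\theta(t)=\max\Big\{\theta(0),\ \max_{0\le\tau\le t}\Theta(s,z(\tau),\tau)\Big\}\quad\text{for all }t.
\]
\end{lem}
\begin{proof}
At a.e.\ time with $q=Q^{sat}$ we have $\dot\theta=-\frac{d}{dt}Q^{sat}$. So \eqref{e3} and \eqref{e4} say that $\theta\ge\Theta$, that $\theta$ is nondecreasing, and that $\theta$ is locally constant where $\theta>\Theta$. These properties characterize the running maximum.
\end{proof}

Next we recall how \eqref{e1} determines $P$. Let $\cC$ be the set of restrictions to $\Om$ of convex Lipschitz functions on $\R^3$ with $\int_\Omega P\,dx=0$, equipped with the uniform norm. For $P\in\cC$ put
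\[
P^*(X)=\max_{x\in\Om}\big(x\cdot X-P(x)\big),
\]
and let $\Gamma_P(X)\subset\partial P^*(X)$ be the set of maximizers. The relation $x\in\Gamma_P(X)$ is closed in $(x,P,X)$. If $P$ is differentiable at $x\in\Omega$, it is equivalent to $X=\nabla P(x)$. Also $\|P^*-\tilde P^*\|_\infty\le\|P-\tilde P\|_\infty$.

We describe parcels by random variables, so $\E$ denotes the average over parcels. By Brenier's theorem \cite{Brenier}, for each random vector with $|X|\le R$ there is $P\in\cC$, with an $R$-Lipschitz convex extension, such that $\nabla P\#dx$ is the law of $X$. We call $P$ the \emph{potential} of $X$.

\begin{lem}\label{pot}
The potential of $X$ is the unique minimizer of $\tilde P\mapsto\E\tilde P^*(X)$ on $\cC$. On the set of laws supported in a fixed closed ball, it is uniformly continuous with respect to the $1$-Wasserstein distance.
\end{lem}
\begin{proof}
We have
\[
\E\tilde P^*(X)-\E P^*(X)=\int_\Omega\big(\tilde P^*(\nabla P)+\tilde P-x\cdot\nabla P\big)\,dx\ge0.
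\]
Equality forces $\nabla\tilde P=\nabla P$ a.e., hence $\tilde P=P$ since $\Omega$ is connected. If laws supported in a fixed ball converge, their potentials are precompact in $\cC$, and every limit point is a minimizer for the limit law. This gives continuity, which is uniform by compactness.
\end{proof}

Now define
\[
G(s,\theta,t)=\int_0^\theta Z(s,\vt,t)\,d\vt,\qquad
\phi_{t,P}(Y,\theta,s)=\tfrac12|Y|^2+G(s,\theta,t)-P^*(Y,\theta).
\]
If $x$ is uniformly distributed in $\Omega$ and $P\in\cC$ is arbitrary, then
\begin{equation}\label{young}
\E\,\phi_{t,P}(X,s)\le\E\big[\tfrac12|Y|^2+G(s,\theta,t)-x\cdot X\big],
\end{equation}
with equality if $X=\nabla P(x)$. In that case we call the common value the \emph{energy}. Up to a constant it equals $\E[\frac12|Y-x_h|^2-z\theta+G]$, the sum of the kinetic, potential and latent energies.

We call $f=\phi_{t,P}(Y,\cdot,s)$ the \emph{profile} of the parcel. The function $P^*(Y,\cdot)$ is convex with slopes in $[z_-,z_+]$, and
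\begin{equation}\label{slope}
f'(\vt+)\le Z(s,\vt,t)-x_3\le f'(\vt-)\quad\text{for all }x\in\Gamma_P(Y,\vt).
\end{equation}
The following facts hold uniformly in $P$, $Y$ and bounded $(s,t)$. First, $f'(\vt\pm)\to\infty$ as $\vt\to\infty$. Second, for each bounded interval $I$ there is $\Lambda$ such that
\begin{equation}\label{semi}
f\text{ is $\Lambda$-Lipschitz on $I$, and }f(\vt)-\Lambda\vt^2/2\text{ is concave on $I$.}
\end{equation}

The number $\partial_\theta P^*(Y,\vt)$ is the height at which the environment has temperature $\vt$ on the line of constant $Y$. So a well of $f$ represents convective inhibition, and a descent of $f$ represents available convective energy.

\begin{defn}
Let $\sigma>0$ and let $f$ be a profile. A point $\theta$ is \emph{$\sigma$-stable} if there is $b>\theta$ such that
\begin{equation}\label{stab}
f\ge f(\theta)\text{ on }[\theta,b],\qquad f(b)\ge f(\theta)+\sigma.
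\end{equation}
A change $\theta\to\theta'$, with $\theta'\ge\theta$, is a \emph{$\sigma$-ascent} if
\begin{equation}\label{asc}
f(\theta')=\min_{[\theta,\theta']}f,\qquad
f(\vt_2)-f(\vt_1)\le\sigma\ \text{ for }\theta\le\vt_1\le\vt_2\le\theta'.
\end{equation}
\end{defn}

\begin{lem}\label{elem}
(i) From every $\theta$ there is a $\sigma$-ascent to a $\sigma$-stable point.

(ii) Both notions are closed under convergence of $(t,P,Y,s,\theta,\theta',\sigma)$, if the limit of $\sigma$ is positive.

(iii) If $\theta$ is $\sigma$-stable, then $x_3\le Z(s,\theta,t)$ for all $x\in\Gamma_P(Y,\theta)$.

(iv) If an ascent ends at a stable point $\theta'>\theta$, then $f'(\theta')=0$, and $x_3=Z(s,\theta',t)$ for all $x\in\Gamma_P(Y,\theta')$. In particular $\theta'\le\Theta(s,z_+,t)$.
\end{lem}
\begin{proof}
For (i), let $b$ be the first point with $f(b)-\min_{[\theta,b]}f=\sigma$, and let $\theta'$ minimize $f$ on $[\theta,b]$. For (ii), the profiles converge locally uniformly, and the points $b$ can be chosen bounded because $f'\to\infty$ uniformly. Point (iii) follows from \eqref{slope}. In (iv), $\theta'$ is a two-sided local minimum, so $f'(\theta'-)\le0\le f'(\theta'+)$, and we use \eqref{slope} again.
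\end{proof}

Initial data are \emph{admissible} if $P^\ini\in\cC$, $q^\ini\in L^\infty(\Omega)$ and $q^\ini\le Q^{sat}(\partial_zP^\ini,z,0)$ a.e. For $x^\ini$ uniformly distributed in $\Omega$ we put
\[
X^\ini=(Y^\ini,\theta^\ini)=\nabla P^\ini(x^\ini),\qquad s=\theta^\ini+q^\ini(x^\ini).
\]
The data are \emph{$\sigma$-stable} if almost surely $\theta^\ini$ is $\sigma$-stable for $\phi_{0,P^\ini}(Y^\ini,\cdot,s)$.

\section{Solution of the discrete problem}

Fix admissible data and $\kappa>0$. Let $\mathsf{c}:[0,1]\to[0,1]$ be the Cantor function, and define
\[
R(\sigma)=-\log\mathsf{c}(2\sigma/\kappa-1),\qquad \kappa/2<\sigma\le\kappa.
\]
Then $R$ is continuous and nonincreasing, $R(\kappa)=0$, and $R\to\infty$ as $\sigma\downarrow\kappa/2$. Moreover
\begin{equation}\label{plateau}
R^{-1}(r)\text{ is an interval of positive length for a dense set of }r>0.
\end{equation}

Let $t_k=k/n$. We construct random vectors $X_k=(Y_k,\theta_k)$ and numbers $\sigma_k\in(\kappa/2,\kappa]$, omitting $n$ from the notation. Let $P_k$ be the potential of $X_k$, and put
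\[
f_k=\phi_{t_k,P_k}(Y_k,\cdot,s),\qquad \cE_k=\E f_k(\theta_k),\qquad r_k=\E(\theta_k-\theta_0).
\]
Thus $r_k$ is the accumulated rainfall. Let $\nu_k(X,\cdot)$ be the conditional law of a uniform point $x\in\Omega$ given $\nabla P_k(x)=X$, and let $m_k(X)$ be the mean of $x_h$ under this law.

At step $0$ we require that $Y_0=Y^\ini$, that $\sigma_0=\kappa$, and that almost surely $\theta^\ini\to\theta_0$ is a $\kappa$-ascent for $f_0$ to a $\kappa$-stable point. We make the same choice for all $n$. At step $k\ge1$ we require, almost surely,
\begin{align}
&Y_k=Y_{k-1}+n^{-1}J\big(Y_{k-1}-m_{k-1}(X_{k-1})\big),\label{s1}\\
&\theta_{k-1}\to\theta_k\text{ is a $\sigma_k$-ascent for $f_k$ to a $\sigma_k$-stable point},\label{s2}\\
&\sigma_k\le\sigma_{k-1},\qquad R(\sigma_k)=r_k.\label{s3}
\end{align}
The scheme is implicit, since both $f_k$ and $\sigma_k$ depend on the law of $X_k$.

\begin{lem}
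Every step has a bounded solution, on an enlarged probability space.
\end{lem}
\begin{proof}
Let $k\ge1$ and define $Y_k$ by \eqref{s1}. Let $M$ be an upper bound for $\theta_{k-1}$ and $\Theta(s,z_+,t_k)$. Let $\Pi$ be the set of laws of vectors $(Y,\theta,s,\theta')$ such that $(Y,\theta,s)$ has the law of $(Y_k,\theta_{k-1},s)$ and $\theta\le\theta'\le M$. It is convex and narrowly compact. For $\pi\in\Pi$ let $P_\pi$ be the potential of $(Y,\theta')$, and let $r(\pi)=\int\theta'\,d\pi-\E\theta_0$. Choose $\sigma_-\in(\kappa/2,\sigma_{k-1})$ with $R(\sigma_-)\ge M-\E\theta_0$. Then
\begin{equation}\label{ends}
R(\sigma_{k-1})\le r(\pi)\le R(\sigma_-)\quad\text{for all }\pi\in\Pi.
\end{equation}

To $(\pi,\sigma)\in\Pi\times[\sigma_-,\sigma_{k-1}]$ associate the following set of pairs $(\pi',\sigma')$. The law $\pi'\in\Pi$ is concentrated on $\sigma$-ascents to $\sigma$-stable points for $\phi_{t_k,P_\pi}$. The number $\sigma'$ is the point of $[\sigma_-,\sigma_{k-1}]$ nearest to $\sigma+R(\sigma)-r(\pi)$.

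This set is convex. It is nonempty, because by Lemma \ref{elem}(i), (ii), (iv) the smallest allowed $\theta'$ exists, is at most $M$, and is lower semicontinuous in $(Y,\theta,s)$. The graph of the correspondence is closed by Lemmas \ref{pot} and \ref{elem}(ii), since every point in the support of a narrow limit is a limit of points in the supports.

A correspondence with these properties on a compact convex subset of a Hausdorff locally convex space has a fixed point \cite{Glicksberg}. At a fixed point $R(\sigma)=r(\pi)$. This is immediate if $\sigma$ is interior, and follows from \eqref{ends} at the endpoints. We put $\sigma_k=\sigma$ and draw $\theta_k$ from the conditional law of $\theta'$ under $\pi$. Step $0$ is the same with $\sigma$ frozen at $\kappa$.
\end{proof}

After constructing the whole sequence, we give each parcel a position $x_k$, whose conditional law given $x^\ini$ and all the $X_j$ is $\nu_k(X_k,\cdot)$. Then $x_k$ is uniformly distributed and $X_k=\nabla P_k(x_k)$.

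\section{Estimates on the discrete solution}

Fix $T>0$. Constants may depend on $T$, $\kappa$, $\Omega$, $Q^{sat}$ and the data, but not on $n$ or on the parcel. Put $d_k=f_k(\theta_{k-1})-f_k(\theta_k)\ge0$. The estimates we need are the following.

\begin{thm}\label{est}
For $t_k\le t_l\le T$ the following hold.

(i) $\theta_-\le\theta_k\le\theta_+$, $|Y_k|\le C$ and $|Y_l-Y_k|\le C(t_l-t_k)$, for constants $\theta_\pm$ and $C$.

(ii) With $I=[\theta_-,\theta_++1]$, there is a modulus of continuity $\omega$ such that
\[
\|P_l-P_k\|_\infty+\sup_I|f_l-f_k|\le\omega(t_l-t_k+r_l-r_k).
\]

(iii) $\displaystyle \cE_l+\E\sum_{k<j\le l}d_j\le\cE_k+\E\int_{t_k}^{t_l}\partial_tG(s,\theta_{\lfloor nt\rfloor},t)\,dt+C/n$.

(iv) $\displaystyle\lim_{h\to0}\limsup_{n\to\infty}\ \max\{r_l-r_k:\ t_k\le t_l\le T,\ t_l-t_k\le h\}=0$.
\end{thm}

\begin{proof}[Proof of points (i)--(iii)]
Point (i) follows from Lemma \ref{elem}(iv) and from \eqref{s1} by Gronwall's inequality. Point (ii) follows from Lemma \ref{pot}, because $\E|\theta_l-\theta_k|=r_l-r_k$. For (iii), we use \eqref{young} with the old positions:
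\begin{align*}
\cE_j+\E d_j&=\E f_j(\theta_{j-1})
\le\E\big[\tfrac12|Y_j|^2+G(s,\theta_{j-1},t_j)-x_{j-1}\cdot(Y_j,\theta_{j-1})\big]\\
&=\cE_{j-1}+\E\big[G(s,\theta_{j-1},t_j)-G(s,\theta_{j-1},t_{j-1})\big]\\
&\quad+\E\big[(Y_{j-1}-m_{j-1}(X_{j-1}))\cdot(Y_j-Y_{j-1})+\tfrac12|Y_j-Y_{j-1}|^2\big].
\end{align*}
The scalar product in the last line vanishes by \eqref{s1}, and the last term is at most $Cn^{-2}$. Now sum over $j$.
\end{proof}

From now on $\Lambda$ is the constant in \eqref{semi} for this $I$, and $w=\min\{1,\kappa/(2\Lambda)\}$. Then
\begin{equation}\label{width}
f\ge f(\theta)\text{ on }[\theta,\theta+w]\quad\text{if $\theta\in[\theta_-,\theta_+]$ is $\kappa/2$-stable for $f$.}
\end{equation}

Point (iv) replaces the finite speed of penetration of \cite{CCCNT}. It depends on the following key lemma, which says that convecting parcels cannot lower one another's barriers enough to justify their own ascent.

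\begin{lem}\label{maxp}
Let $(Y,\theta,\theta',s)$ be a bounded random vector, and let $P,P'$ be the potentials of $X=(Y,\theta)$ and $X'=(Y,\theta')$. Let $0<\sigma'<\sigma$. Suppose that almost surely $\theta$ is $\sigma$-stable for $f=\phi_{t,P}(Y,\cdot,s)$, and $\theta\to\theta'$ is a $\sigma'$-ascent for $\tilde f=\phi_{t,P'}(Y,\cdot,s)$. Then $P'=P$ and $\theta'=\theta$ almost surely.
\end{lem}
\begin{proof}
Put $v=P-P'$, $U=(P')^*-P^*$ and $M=\max_{\Om}v$. Then $U\le M$ on $\R^3$, and $\tilde f=f-U(Y,\cdot)$. Fix $c$ with $M-(\sigma-\sigma')<c<M$.

Consider a parcel with $U(X)>c$, and take $b$ as in \eqref{stab}. Then
\[
\tilde f(b)-\tilde f(\theta)\ge\sigma-M+c>\sigma',
\]
so $\theta'<b$ by \eqref{asc}. Hence $f(\theta')\ge f(\theta)$, while $\tilde f(\theta')\le\tilde f(\theta)$. Subtracting gives $U(X')\ge U(X)$. Therefore
\begin{equation}\label{mp1}
\E\,(U(X')-c)^+\ge\E\,(U(X)-c)^+.
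\end{equation}

On the other hand, Young's inequality gives, for a.e.\ $x\in\Omega$,
\begin{equation}\label{mp2}
U(\nabla P'(x))\le v(x)\le U(\nabla P(x)).
\end{equation}
The second inequality is strict unless $x\in\Gamma_{P'}(\nabla P(x))$, that is, unless $\nabla v(x)=0$. Apply $(\cdot-c)^+$ to \eqref{mp2} and integrate. By \eqref{mp1} the three integrals are equal, so $\nabla v=0$ a.e.\ on $\{v>c\}$.

Thus $(v-c)^+$ is constant on the connected set $\Omega$, and its value is $M-c>0$. So $v$ is constant, and $v=0$ since it has mean zero. Finally $\E\theta'=\int_\Omega\partial_zP'\,dx=\E\theta$, and $\theta'\ge\theta$.
\end{proof}

In the next two proofs we pass to subsequences along which the laws of bounded random vectors converge. By Lemmas \ref{pot} and \ref{elem}(ii), the potentials then converge, and almost sure stability and ascent properties are inherited by the limit.

\begin{lem}\label{onestep}
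$\max_{0<t_k\le T}(r_k-r_{k-1})\to0$ as $n\to\infty$.
\end{lem}
\begin{proof}
Otherwise there are $k=k(n)$ such that, along a subsequence, $r_k-r_{k-1}\to\eta>0$, $t_k\to t$, $\sigma_{k-1}\to\sigma$ and $\sigma_k\to\sigma'$. Since $r_k$ is bounded, $\sigma'>\kappa/2$. By \eqref{s3}, $R(\sigma')-R(\sigma)=\eta$, so $\sigma'<\sigma$. We may assume that $(Y_{k-1},Y_k,\theta_{k-1},\theta_k,s)$ converges in law to $(Y,Y,\theta,\theta',s)$. Lemma \ref{maxp} applies to the limit and contradicts $\E(\theta'-\theta)=\eta$.
\end{proof}

Many small steps could still produce a finite rainfall in a vanishing time. Property \eqref{plateau} is designed to prevent this.

\begin{proof}[Proof of point (iv) of Theorem \ref{est}]
Suppose not. Along a subsequence there are $k<l$ with $t_k,t_l\to t$, $r_k\to r^-$ and $r_l\to r^+>r^-$. Choose $r^*\in(r^-,r^+)$ with $R^{-1}(r^*)=[\alpha,\beta]$ and $\alpha<\beta$. With $C_0$ the constant of Lemma \ref{chain}, choose $\eta\in(0,r^+-r^*)$ so small that
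\[
\alpha':=\alpha+C_0\sqrt{\omega(2\eta)}<\beta.
\]
Let $i$ be the last index with $r_i<r^*$, and $j$ the first with $r_j\ge r^*+\eta$. For large $n$ we have $k\le i<j\le l$. By Lemma \ref{onestep}, $r_i\to r^*$, $r_{i+1}\to r^*$ and $r_j\to r^*+\eta$.

By \eqref{s3}, $\sigma_i>\beta$, so $\theta_i$ is $\beta$-stable for $f_i$. Let $i+2\le m\le j$. Either $r_m=r_{m-1}$, and then $\theta_m=\theta_{m-1}$ almost surely, or $r_m>r^*$, and then $\sigma_m<\alpha$. In both cases step $m$ is an $\alpha$-ascent. For large $n$, point (ii) gives $\sup_I|f_m-f_i|\le\omega(2\eta)$. Hence by Lemma \ref{chain}(b),
\begin{equation}\label{trap}
f_i(\vt)-f_i(\theta_{i+1})\le\alpha'\quad\text{for all }\vt\in[\theta_{i+1},\theta_j].
\end{equation}

We may assume that $(Y_i,Y_j,\theta_i,\theta_{i+1},\theta_j,s)$ converges in law. The limit has the form $(Y,Y,\theta,\theta,\theta',s)$, with $\E(\theta'-\theta)=\eta$. Let $P,P'$ be the potentials of $X=(Y,\theta)$ and $X'=(Y,\theta')$, and let $f=\phi_{t,P}(Y,\cdot,s)$. Then $\theta$ is $\beta$-stable for $f$, and \eqref{trap} shows that $\theta'$ lies before the point $b$ of \eqref{stab}. So $f(\theta')\ge f(\theta)$. Combining this with the limit of point (iii), we get
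\[
\E\,\phi_{t,P'}(X',s)\le\E\,\phi_{t,P}(X,s)\le\E\,\phi_{t,P}(X',s).
\]
That is, $\E P^*(X')\le\E(P')^*(X')$. Lemma \ref{pot} gives $P=P'$. Hence $\E\theta'=\E\theta$, a contradiction.
\end{proof}

\section{Definition of weak Lagrangian solution}

As in the column, parcels which start at the same place need not have the same future. We therefore label them by a probability space.

\begin{defn}\label{sol}
Let $\kappa>0$. A \emph{weak Lagrangian solution with threshold $\kappa$} consists of a deterministic continuous curve $[0,\infty)\ni t\mapsto P_t\in\cC$, and jointly measurable processes $F(t)\in\Om$ and $X(t)=(Y(t),\theta(t))$ on a probability space which carries $x^\ini$. The process $X$ is uniformly bounded on bounded time intervals. The paths of $Y$ are locally Lipschitz, with $Y(0)=Y^\ini$. The paths of $\theta$ are nondecreasing and right continuous, with $\theta(0)\ge\theta(0-):=\theta^\ini$. With
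\[
q(t)=s-\theta(t),\qquad f_t=\phi_{t,P_t}(Y(t),\cdot,s),\qquad\cE(t)=\E f_t(\theta(t)),
\]
the following are required.

(i) For a.e.\ $t$, $F(t)$ is uniformly distributed in $\Omega$ and $X(t)=\nabla P_t(F(t))$ almost surely.

(ii) For a.e.\ $t$, $\dot Y(t)=J\big(Y(t)-\E[F_h(t)\,|\,\cG]\big)$ almost surely, where $\cG$ is generated by $x^\ini$ and the path $X(\cdot)$.

(iii) Almost surely, for every $t>0$,
\begin{equation}\label{law}
\theta(t-)=\max\Big\{\theta^\ini,\ \esssup_{0<\tau<t}\Theta(s,F_3(\tau),\tau)\Big\}.
\end{equation}

(iv) Almost surely, every jump $\theta(t-)\to\theta(t)$, $t\ge0$, is a $\kappa$-ascent for $f_t$.

(v) $\cE(t'')\le\cE(t')+\E\int_{t'}^{t''}\partial_tG(s,\theta(t),t)\,dt$ for all $0\le t'<t''$.
\end{defn}

Point (i) expresses incompressibility and \eqref{e1}. By right continuity and Lemma \ref{pot}, $P_t$ is the potential of $X(t)$ for every $t$. The temperature and the geostrophic wind are thus ordinary functions of $(t,x)$. They are continuous in time with values in $L^p(\Omega)$, $p<\infty$, because gradients of convergent convex functions converge a.e. In particular $\E\theta(t)$ is continuous, so $X(t)$ is continuous in mean and $\cE$ is continuous. The moisture content at a point is in general a probability distribution, as in \cite{CCCNT}.

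Point (ii) is \eqref{e2}. Wherever $P_t^*$ is differentiable at $X(t)$, we have $F(t)=\nabla P_t^*(X(t))$ and the conditional expectation can be dropped. This is so almost surely if the law of $X(t)$ has a density. For singular laws, an average of this kind is already used in the dry theory \cite{Loeper,FT1}.

Point (iii) is \eqref{e3}--\eqref{e4} in the form given by Lemma \ref{runmax}. It implies $q\le Q^{sat}(\theta,F_3,t)$ for a.e.\ $t$, and it says that a parcel loses exactly as much moisture as its trajectory requires.

Points (iv) and (v) are selection criteria. The first says that a convecting parcel is never much colder than the air it passes. Indeed, let $z(\vt)=\partial_\theta P_t^*(Y,\vt)$, which exists for a.e.\ $\vt$. If $\theta(t-)+\sqrt\kappa\le\vt\le\theta(t)$, then \eqref{semi} and \eqref{asc} give $Z(s,\vt,t)-z(\vt)=f_t'(\vt)\le(1+\Lambda/2)\sqrt\kappa$. So throughout the jump, the temperature $\max\{\theta(t-),\Theta(s,z(\vt),t)\}$ of the lifted parcel is at least $\vt-C\sqrt\kappa$, with $C$ independent of $\kappa$.

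The definition allows an adjustment at $t=0$. This does not occur for stable data.

\begin{lem}\label{noadj}
(i) If the data are $\sigma$-stable and $\kappa<\sigma$, then every solution with threshold $\kappa$ has $P_0=P^\ini$ and $\theta(0)=\theta^\ini$ almost surely.

(ii) Suppose that $P^\ini$ has a strictly convex continuous extension to the convex hull of $\Om$, and that $q^\ini\le Q^{sat}(\partial_zP^\ini,z,0)-c$ for some $c>0$. Then the data are $\sigma$-stable for some $\sigma>0$.
\end{lem}
\begin{proof}
Point (i) is Lemma \ref{maxp}. In (ii), we have $Z(s,\theta^\ini,0)-x_3^\ini\ge2c'$ for some $c'>0$. Also $\Gamma_{P^\ini}(X)=\{x\}$ at every point $(x,X)$ in the closure of the graph of $\nabla P^\ini$. By compactness and \eqref{slope}, there is $\eps>0$ such that almost every initial profile has slope at least $c'$ on $(\theta^\ini,\theta^\ini+\eps)$. Take $\sigma=c'\eps$.
\end{proof}

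Point (ii) puts no restriction on the energy stored behind the barrier. We can now state the main theorem.

\begin{thm}\label{main}
Let $\Omega\subset\R^3$ be bounded, open and connected. For all admissible data and every $\kappa>0$, the system \eqref{e1}--\eqref{e4} has a weak Lagrangian solution with threshold $\kappa$ on $[0,\infty)$. It has the following additional properties.

(a) Almost surely, $\theta(t)$ is $\kappa/2$-stable for $f_t$ for every $t\ge0$, and so is $\theta(t-)$ for every $t>0$.

(b) Let $D_t=f_t(\theta(t-))-f_t(\theta(t))\ge0$ be the energy released in a jump. For all $0\le t'<t''$,
\begin{equation}\label{ebal}
\cE(t'')+\E\sum_{t'<t<t''}D_t=\cE(t')+\E\int_{t'}^{t''}\partial_tG(s,\theta(t),t)\,dt.
\end{equation}
\end{thm}

A large threshold gives a moist version of the Cullen--Purser principle.

\begin{cor}
Suppose that $Q^{sat}$ does not depend on $t$, and that almost surely $\theta^\ini$ minimizes the initial profile on $[\theta^\ini,\infty)$. Then there is a global solution which has no initial adjustment and conserves energy. At each time, $\cE(t)$ is the minimum of the right side of \eqref{young} over all uniformly distributed positions and all temperatures $\theta'\ge\theta(t)$.
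\end{cor}
\begin{proof}
The bounds $\theta_\pm$ can be taken independent of $T$ and $\kappa$, with $\theta_+\ge\Theta(s,z_+)$. Every profile is then nondecreasing on $[\theta_+,\infty)$, and its oscillation on $[\theta_-,\theta_+]$ is at most a constant $M$. Take $\kappa>2M$. A $\kappa/2$-stable point $\theta\in[\theta_-,\theta_+]$ then minimizes its profile on $[\theta,\infty)$. So (a) gives $D_t=0$ and, with \eqref{young}, the minimality. The data are $\sigma$-stable for every $\sigma$, so Lemma \ref{noadj}(i) applies.
\end{proof}

The second theorem shows that Definition \ref{sol} is strong enough to determine regular solutions. By a \emph{classical solution} on $[0,T]$ we mean a solution $(\bar P,\bar q,\bar u)$ of \eqref{e1}--\eqref{e4} along trajectories, with the following regularity. The potential $\bar P\in C^2([0,T]\times\Om)$ has mean zero and is uniformly convex in $x$. The functions $\bar q$ and $\bar u$ are continuous on $[0,T]\times\Om$, and the flow of $\bar u$ preserves $\Om$ and $dx$. Both $\bar u$ and the heating $\bar H=D_t\partial_z\bar P$ are Lipschitz in $x$, uniformly in $t$.

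\begin{thm}\label{ws}
Let $\Omega$ be convex. Let $(\bar P,\bar q,\bar u)$ be a classical solution on $[0,T]$ such that
\begin{equation}\label{mstab}
D^2\bar P-\partial_z\Theta(\partial_z\bar P+\bar q,z,t)\,e_3\otimes e_3>0
\end{equation}
at every point of $[0,T]\times\Om$ where $\bar q=Q^{sat}$. Then there is $\kappa_0>0$ such that every weak Lagrangian solution with the same data and threshold $\kappa<\kappa_0$ coincides with it on $[0,T]$.
\end{thm}

Condition \eqref{mstab} is moist symmetric stability. It is not required in unsaturated air. The Lipschitz hypothesis does exclude cloud edges across which the heating jumps, and we make no claim of uniqueness in general.

\begin{rem}\label{scope}
In \cite{CCCNT} a parcel jumps only from an exactly saturated state. Here it may jump once its inhibition has fallen to $\kappa$, and it saturates on the way up. Also, data containing saturated unstable air are not $\sigma$-stable for any $\sigma$. They undergo an adjustment at $t=0$, which obeys \eqref{law}, whereas in a column \cite{CCCNT} obtains continuity at $t=0$ for such data too. We do not know whether continuity in time can be achieved with $\kappa=0$ in three dimensions.
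\end{rem}

\section{Existence of weak Lagrangian solutions}

In this section we prove Theorem \ref{main}. We first extract a limit and check points (i) and (ii) of Definition \ref{sol}. We then treat the jumps and the energy, and finally the condensation law.

\subsection{Passage to the limit}

Let $r^n(t)$, $P^n_t$, $\theta^n(t)$, $x^n(t)$ be the discrete quantities with index $\lfloor nt\rfloor$, and let $Y^n$ be the piecewise linear interpolant of the $Y_k$. By Theorem \ref{est}(i), (ii), (iv) and the Arzel\`a--Ascoli argument, along a subsequence $r^n\to r$ and $P^n_t\to P_t$ locally uniformly on $[0,\infty)$. Both limits are continuous.

Record the history of a parcel as
\[
a^n=\big(x^\ini,X^\ini,s,Y^n(\cdot),(\theta^n(p))_{p\in\mathbb{Q},\,p\ge0}\big).
\]
By Theorem \ref{est}(i), it takes values in a fixed compact metric space $A$. Here we use locally uniform convergence for $Y$, and the product topology on nondecreasing families $(\theta_p)$. By Skorokhod's representation theorem \cite{Kallenberg} we may assume, for a further subsequence, that $a^n\to a$ almost surely. Let $\lambda$ be the law of $a$, and define $\theta(t)=\inf_{p>t}\theta_p$.

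We have $\E(\theta_{p'}-\theta_p)=r(p')-r(p)$, and $r$ is continuous. Hence for each fixed $t\ge0$, almost surely $\theta^n(t)\to\theta(t)$, and almost surely $\theta$ is continuous at $t$ if $t>0$. It follows that $P_t$ is the potential of $X(t)=(Y(t),\theta(t))$, and that $\cE_{\lfloor nt\rfloor}\to\cE(t)$. The joint law of $(x^\ini,X^\ini,s,X(0))$ is the one chosen at step $0$.

\begin{lem}
There is a process $F$ for which points (i) and (ii) of Definition \ref{sol} hold.
\end{lem}
\begin{proof}
Consider the measures $dt\otimes\mathrm{law}(a^n,x^n(t))$ on $[0,\infty)\times A\times\Om$. A subsequence converges narrowly on bounded time intervals. The limit has $(t,a)$-marginal $dt\,d\lambda$ and $(t,x)$-marginal $dt\,dx$. We write it as $dt\,\lambda(da)\,\nu_{t,a}(dx)$.

The function $P_t(x)+P_t^*(X(t,a))-x\cdot X(t,a)$ is nonnegative and locally bounded. It is continuous at each $(t,a,x)$ such that $t>0$ and $\theta(\cdot,a)$ is continuous at $t$. These points have full measure for the limit. The integral of this function over $t\le T$ against the $n$th measure tends to zero, since $X_k=\nabla P_k(x_k)$. So it vanishes a.e.\ for the limit, and $\nu_{t,a}$ is concentrated on $\Gamma_{P_t}(X(t,a))$.

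For $\psi\in C(A)$, \eqref{s1} and the choice of the $x_k$ give
\[
\E\Big[\psi(a^n)\Big(Y^n(t)-Y^n(0)-\int_0^tJ\big(Y^n(\tau)-x^n_h(\tau)\big)\,d\tau\Big)\Big]=O(1/n).
\]
In the limit, $\dot Y=J(Y-\int x_h\,d\nu_{t,a})$ for a.e.\ $(t,a)$.

Finally, every probability kernel into $\Om$ is the image of Lebesgue measure on $[0,1]$ under a jointly measurable map \cite[Lemma 3.22]{Kallenberg}. Let $F(t,a,\cdot)$ represent $\nu_{t,a}$ in this way, and take $A\times[0,1]$ as the space of parcels.
\end{proof}

\subsection{The limit is a solution}

\begin{lem}\label{jumps}
Point (a) of Theorem \ref{main} and point (iv) of Definition \ref{sol} hold. Moreover \eqref{ebal} holds with $\le$ in place of equality. In particular point (v) holds.
\end{lem}
\begin{proof}
By Lemma \ref{elem}(ii), almost surely $\theta(p)$ is $\kappa/2$-stable for $f_p$ for all rational $p$. Letting $p$ tend to $t$ from either side gives (a). The jump at $t=0$ is a $\kappa$-ascent by construction.

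Fix a parcel and a jump time $t>0$, and take rationals $p<t<p'$. Apply Lemma \ref{chain}, with $f=f_t$ and $\sigma=\kappa$, to the steps with $p<t_k\le p'$. The number $\max_k\sup_I|f_k-f_t|$ tends to zero if first $n\to\infty$ and then $p,p'\to t$. So parts (a) and (b) of that lemma show that the jump is a $\kappa$-ascent. Part (c) shows that
\[
D_t\le\liminf_{n\to\infty}\sum_{p<t_k\le p'}d_k+o(1)\quad\text{as }p,p'\to t.
\]
Apply this to finitely many jumps in $(t',t'')$, with disjoint intervals $(p,p']$. Since $d_k\ge0$, we obtain
\[
\sum_{t'<t<t''}D_t\le\liminf_{n\to\infty}\sum_{t'<t_k\le t''}d_k.
\]
Fatou's lemma and Theorem \ref{est}(iii) finish the proof.
\end{proof}

It remains to prove \eqref{law} and equality in \eqref{ebal}. The difficulty is that a discrete parcel could be heated during short upward excursions which leave no trace in $F$. Define the distance below the condensation level,
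\[
g(t)=Z(s,\theta(t),t)-F_3(t).
\]
For each parcel we discard the null set of times at which $F(t)\notin\Gamma_{P_t}(X(t))$. Then $g\ge0$ by Lemma \ref{elem}(iii). By Lemma \ref{elem}(iv), the closedness of $\Gamma$ and the right continuity of $X$,
\begin{equation}\label{land}
g(\tau)\to0\text{ as }\tau\downarrow t,\quad\text{whenever $\theta$ jumps at }t\ge0.
\end{equation}
The next lemma expresses that heating a parcel with $g>0$ would create energy.

\begin{lem}\label{key}
The identity \eqref{ebal} holds. Moreover, let $0\le t'<t''\le T$ and $\eps>0$, and put $\Delta_h(t)=\min\{\theta(t)-\theta(t-h),\eps\}$. Then, with $C$ independent of $\eps$,
\begin{equation}\label{keyest}
\limsup_{h\to0}\ \E\,\frac1h\int_{t'+h}^{t''}g(t)\Delta_h(t)\,dt\le C\eps.
\end{equation}
\end{lem}
\begin{proof}
Put $\tilde\theta=\theta(t)-\Delta_h(t)$ and $N_h(t)=f_{t-h}(\theta(t-h))-f_{t-h}(\tilde\theta)$. For a.e.\ $t$, \eqref{young} with the positions $F(t)$ gives
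\begin{align*}
\cE(t-h)-\E N_h(t)&\le\E\big[\tfrac12|Y(t-h)|^2+G(s,\tilde\theta,t-h)-F(t)\cdot(Y(t-h),\tilde\theta)\big],\\
\cE(t)&=\E\big[\tfrac12|Y(t)|^2+G(s,\theta(t),t)-F(t)\cdot X(t)\big].
\end{align*}
We subtract, expand $G$ about $(\theta(t),t)$, and use $\Delta_h^2\le\eps(\theta(t)-\theta(t-h))$. This gives
\begin{equation}\label{twotime}
\begin{split}
\E[g\Delta_h](t)\le{}&\cE(t)-\cE(t-h)-h\,\E\,\partial_tG(s,\theta(t),t)+\E N_h(t)\\
&-\E\big[(Y(t)-F_h(t))\cdot(Y(t)-Y(t-h))\big]\\
&+Ch^2+C\eps\,\E[\theta(t)-\theta(t-h)].
\end{split}
\end{equation}
Divide by $h$, integrate over $(t'+h,t'')$, and let $h\to0$. The second line tends to $-\int\E[(Y-F_h)\cdot\dot Y]\,dt$. This is zero by point (ii), because $\dot Y$ is $\cG$-measurable. The third line contributes at most $C\eps$.

To treat $N_h$, fix a parcel. If $\theta(t)-\theta(t-h)<w$, then $N_h(t)\le0$ by \eqref{width}. In any case
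\[
N_h(t)\le f_{t-h}(\theta(t-h))-f_{t-h}(\theta(t))+\Lambda\eps.
\]
The monotone function $\theta$ has at most $2|I|/w$ jumps of size at least $w/2$ in $(t',t'')$. For small $h$, every interval $(t-h,t]\subset(t',t'')$ on which $\theta$ increases by at least $w$ contains one of them. A jump at $\tau$ is contained in this interval only for $t\in[\tau,\tau+h)$. For such $t$, the right side above tends uniformly to $D_\tau+\Lambda\eps$. Therefore
\[
\limsup_{h\to0}\frac1h\int_{t'+h}^{t''}N_h^+\,dt\le\sum_{t'<\tau<t''}D_\tau+C\eps.
\]
Since $N_h^+\le\Lambda(\theta(t)-\theta(t-h))$, the quantities on the left are bounded by $\Lambda|I|$. So we may take expectations by the reverse Fatou lemma.

As $\cE$ is continuous, we conclude that the left side of \eqref{keyest} is at most
\[
\Big[\cE(t'')-\cE(t')-\E\int_{t'}^{t''}\partial_tG\,dt+\E\sum_{t'<\tau<t''}D_\tau\Big]+C\eps.
\]
The bracket is nonpositive by Lemma \ref{jumps}, which proves \eqref{keyest}. Since $g\Delta_h\ge0$ and $\eps$ is arbitrary, the bracket is zero.
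\end{proof}

\begin{prop}
Point (iii) of Definition \ref{sol} holds.
\end{prop}
\begin{proof}
Fix rational $0\le t'<t''$, and put
\[
V=\big(\theta(t''-)-\theta(t')\big)\essinf_{(t',t'')}g.
\]
If $V>0$, then by \eqref{land} $\theta$ has no jump in $(t',t'')$, so it is uniformly continuous there. Hence $\Delta_h(t)=\theta(t)-\theta(t-h)$ on $(t'+h,t'')$ for small $h$, and
\[
\liminf_{h\to0}\frac1h\int_{t'+h}^{t''}g\Delta_h\,dt\ge V.
\]
By Fatou's lemma and \eqref{keyest}, $\E V\le C\eps$ for every $\eps$, so $V=0$ almost surely. Thus, almost surely, $\theta$ is constant on every open interval on which $\essinf g>0$.

Fix such a parcel and $t>0$, and let $M$ be the right side of \eqref{law}. Since $g\ge0$, we have $M\le\theta(t-)$. Suppose that $M<L<\theta(t-)$, and let $\tau_0\in[0,t)$ be the first time at which $\theta\ge L$. Then $\theta(\tau_0-)\le L$. For a.e.\ $\tau\in(\tau_0,t)$,
\[
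\Theta(s,F_3(\tau),\tau)\le M<L\le\theta(\tau),
\]
so $\essinf g>0$ on this interval. Hence $\theta(\tau_0)=\theta(t-)>L$, and $\theta$ jumps at $\tau_0$. This contradicts \eqref{land}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Agreement with classical solutions}

In this section we prove Theorem \ref{ws}. We first confine each parcel to a region where the energy is convex, and then estimate a relative energy. For the dry equations, arguments of the latter kind are due to Brenier and Cullen \cite{BC} and Feldman and Tudorascu \cite{FT2}.

Let $\bar F(t)$ be the classical trajectory from $x^\ini$, and let $\bar X=(\bar Y,\bar\theta)=\nabla\bar P_t(\bar F)$. Define $\bar f_t$, $\bar g$ and $\bar\cE$ as for a weak solution. By Lemma \ref{runmax}, $\bar g\ge0$, $\bar H\ge0$ and $\bar g\bar H=0$ along trajectories. Since the flow preserves $dx$,
\begin{equation}\label{divfree}
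\int_\Omega\bar u\cdot\nabla\psi\,dx=0\quad\text{for every Lipschitz }\psi.
\end{equation}
Direct differentiation then gives $\frac{d}{dt}\bar\cE=\E\,\partial_tG(s,\bar\theta,t)$. For each parcel and time, define
\begin{align*}
B(x,\vt)={}&\big[\bar P_t(x)-\bar P_t(\bar F)-\bar X\cdot(x-\bar F)\big]-\vt\,(x_3-\bar F_3)\\
&+\big[G(s,\bar\theta+\vt,t)-G(s,\bar\theta,t)-Z(s,\bar\theta,t)\vt\big].
\end{align*}

\begin{lem}\label{well}
There are positive constants $c,c_1,\eps_0,\eps_1,\sigma$ such that the following hold for all parcels and all $t\le T$.

(i) $B(x,\vt)\ge c(|x-\bar F|^2+\vt^2)$ for all $x\in\Om$, provided that $\vt=0$, or that $\bar g\le2\eps_0$ and $|\vt|\le2\eps_0$.

(ii) There is an interval $K=[k,k+\eps_1]\subset[\bar\theta,\bar\theta+\eps_0]$ on which $\bar f_t'\ge2c_1$. If $\bar g\ge\eps_0$, then $k=\bar\theta$.

(iii) $\bar\theta$ is $\sigma$-stable for $\bar f_t$.
\end{lem}
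\begin{proof}
When $\bar g=0$ we have $\partial_\theta Z=1/\partial_z\Theta$, so \eqref{mstab} says that the Hessian of $B$ at $(\bar F,0)$ is positive definite. By compactness, (i) holds when $\bar g$, $|\vt|$ and $|x-\bar F|$ are small. The first bracket in $B$ is at least a fixed multiple of $|x-\bar F|^2$. This covers $\vt=0$, and it covers the remaining $x$ after decreasing $\eps_0$.

Since $\bar P_t$ is strictly convex on the convex set $\Om$, $\Gamma_{\bar P_t}(X)$ is a single point, which depends continuously on $(t,X)$. So the functions $\bar f_t'$ are equicontinuous on bounded intervals, and $\bar f_t'(\bar\theta)=\bar g$. This gives (ii) and (iii) when $\bar g\ge\eps_0$. Otherwise
\[
\bar f_t(\bar\theta+\vt)-\bar f_t(\bar\theta)=\bar g\vt+\min_{x\in\Om}B(x,\vt)\ge c\vt^2\quad\text{for }0\le\vt\le\eps_0.
\]
This gives (iii). Point (ii) follows from the mean value theorem and equicontinuity.
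\end{proof}

Put $\kappa_0=\min\{\sigma,c_1\eps_1\}$, and take a weak solution with threshold $\kappa<\kappa_0$. Write $\hat X=(\hat Y,\hat\theta)=X-\bar X$ and $\hat F=F-\bar F$. By Lemma \ref{noadj}(i), $\hat X(0)=0$. Since $\hat X$ is continuous in mean, it suffices to show that if $\hat X(t_0)=0$ for some $t_0<T$, then $\hat X$ and $\hat F$ vanish a.e.\ on an interval $[t_0,t_0+h)$.

\begin{lem}\label{confine}
For small $h$, almost surely $B(F,\hat\theta)\ge c(|\hat F|^2+\hat\theta^2)$ on $[t_0,t_0+h)$.
\end{lem}
\begin{proof}
Take the interval $K$ at time $t_0$. We have $P_t\to\bar P_{t_0}$ as $t\downarrow t_0$, and $|Y(t)-\bar Y(t_0)|\le C(t-t_0)$. Since $\Gamma$ is closed and $\Gamma_{\bar P_{t_0}}$ is single valued, compactness gives $h$, independent of the parcel, such that
\begin{equation}\label{wall}
Z(s,\vt,t)-x_3\ge c_1\quad\text{for }t\in[t_0,t_0+h),\ \vt\in K,\ x\in\Gamma_{P_t}(Y(t),\vt).
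\end{equation}

We claim that $\theta\le k$ on $[t_0,t_0+h)$. If not, let $\tau_1<t_0+h$ be the infimum of the times $t\ge t_0$ with $\theta(t)>k$. Then $\theta(\tau_1-)\le k\le\theta(\tau_1)$. By \eqref{slope} and \eqref{wall}, $f_{\tau_1}$ increases by at least $c_1\eps_1>\kappa$ across $K$. So point (iv) of Definition \ref{sol} gives $\theta(\tau_1)<k+\eps_1$, and $\theta$ stays in $K$ on some interval $[\tau_1,\tau_2)\subset[t_0,t_0+h)$. By \eqref{wall}, $\Theta(s,F_3,t)\le\theta-c_2$ a.e.\ on this interval, for some $c_2>0$. Now \eqref{law} gives
\[
\theta(\tau_2-)\le\max\{\theta(\tau_1-),\ \theta(\tau_2-)-c_2\}.
\]
So $\theta(\tau_2-)\le k$, contrary to the choice of $\tau_1$.

We now decrease $h$ if necessary. Parcels with $\bar g(t_0)\ge\eps_0$ are then heated in neither solution, so $\hat\theta=0$. The others have $\bar g\le2\eps_0$ and $|\hat\theta|\le2\eps_0$. Lemma \ref{well}(i) applies in both cases.
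\end{proof}

\begin{proof}[Proof of Theorem \ref{ws}]
Define
\[
W=\cE-\bar\cE-\E\big[(\bar Y-\bar F_h)\cdot\hat Y+\bar g\hat\theta\big].
\]
Then $W(t_0)=0$. Since $\E\bar P_t(F)=\E\bar P_t(\bar F)$, for a.e.\ $t$ we have
\begin{equation}\label{Wform}
W=\E\big[\tfrac12|\hat Y|^2-\hat Y\cdot\hat F_h+B(F,\hat\theta)\big].
\end{equation}

Let $\bar U=\partial_t\nabla\bar P+D^2\bar P\,\bar u=(J(\nabla_h\bar P-x_h),\bar H)$, which is Lipschitz in $x$. Below, $\bar u$, $\bar U$ and $\bar H$ are evaluated at $\bar F$, and the derivatives of $Z$ at $(s,\bar\theta,t)$, unless shown otherwise. Point (ii) of Definition \ref{sol} and the antisymmetry of $J$ give
\[
\frac{d}{dt}\E\big[(\bar Y-\bar F_h)\cdot\hat Y\big]=\E\big[\bar U_h\cdot\hat F_h-\bar u_h\cdot\hat Y\big].
\]
Since $\bar g\,d\theta\ge0$ and $\bar g\bar H=0$, we have the inequality of measures
\[
d(\bar g\hat\theta)\ge(\bar H\partial_\theta Z+\partial_tZ-\bar u_3)\hat\theta\,dt.
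\]
Also $F_3\le Z(s,\theta,t)$, and $\bar F_3=Z(s,\bar\theta,t)$ where $\bar H>0$. So Taylor's formula gives
\[
\bar H\,\partial_\theta Z\,\hat\theta\ge\bar H\hat F_3-C\hat\theta^2,\qquad
\partial_tG(s,\theta,t)-\partial_tG(s,\bar\theta,t)\le\partial_tZ\,\hat\theta+C\hat\theta^2.
\]
Combining these facts with point (v), we get
\begin{equation}\label{Wineq}
W(t)\le\int_{t_0}^t\E\big[\bar u\cdot\hat X-\bar U\cdot\hat F+C\hat\theta^2\big]\,d\tau.
\end{equation}

We show that the integrand is quadratic. Put $\psi(y)=\partial_t\bar P(y)+\bar u(\bar F)\cdot\nabla\bar P(y)$. By \eqref{divfree}, $\E[\bar u(F)\cdot(X-\nabla\bar P(F))]=0$. Also $\E\,\partial_t\bar P(F)=\E\,\partial_t\bar P(\bar F)$. Therefore
\begin{align*}
\E\big[\bar u\cdot\hat X-\bar U\cdot\hat F\big]={}&\E\big[(\bar u(\bar F)-\bar u(F))\cdot(X-\nabla\bar P(F))\big]\\
&+\E\big[\psi(F)-\psi(\bar F)-\bar U(\bar F)\cdot\hat F\big].
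\end{align*}
Here $|X-\nabla\bar P(F)|\le|\hat X|+C|\hat F|$, and
\[
\nabla\psi(y)=\bar U(y)+D^2\bar P(y)\big(\bar u(\bar F)-\bar u(y)\big)=\bar U(\bar F)+O(|y-\bar F|).
\]
So the integrand in \eqref{Wineq} is at most $C\,\E(|\hat X|^2+|\hat F|^2)$. The same bound holds for $\frac{d}{dt}\E|\hat Y|^2=-2\E[\hat Y\cdot J\hat F_h]$.

By \eqref{Wform} and Lemma \ref{confine}, for a large constant $M$ and some $c'>0$,
\[
W+M\,\E|\hat Y|^2\ge c'\,\E(|\hat X|^2+|\hat F|^2)\quad\text{a.e.\ on }[t_0,t_0+h).
\]
Gronwall's inequality shows that both sides vanish there.
\end{proof}

\section{Appendix}

We show that a sequence of ascents for nearby profiles is almost a single ascent, with an error independent of the number of steps. The interval $I$ and the constants $\theta_\pm,\Lambda,w$ are those of section 4.

\begin{lem}\label{chain}
Let $f,f_1,\dots,f_N$ be profiles satisfying \eqref{semi}, with $\sup_I|f_l-f|\le\delta$ for all $l$. Let $\theta_0\le\dots\le\theta_N$ lie in $[\theta_-,\theta_+]$. Suppose that each $\theta_{l-1}\to\theta_l$ is a $\sigma$-ascent for $f_l$ to a $\kappa/2$-stable point, and put $d_l=f_l(\theta_{l-1})-f_l(\theta_l)$. Then, with $C_0$ depending only on $\Lambda$, $|I|$ and $w$,

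(a) $f(\theta_N)\le f(\vt)+C_0\sqrt\delta$ for $\theta_0\le\vt\le\theta_N$;

(b) $f(\vt_2)-f(\vt_1)\le\sigma+C_0\sqrt\delta$ for $\theta_0\le\vt_1\le\vt_2\le\theta_N$;

(c) $f(\theta_0)-f(\theta_N)\le\sum_ld_l+C_0\sqrt\delta$.
\end{lem}
\begin{proof}
We may discard the steps with $\theta_l=\theta_{l-1}$ and take $\delta>0$. We may also assume $\sqrt\delta\le w$, since the oscillation of $f$ on $I$ is at most $\Lambda|I|$.

Let $l\ge1$. By Lemma \ref{elem}(iv), $f_l'(\theta_l)=0$. So \eqref{semi} and \eqref{width} give $0\le f_l(\vt)-f_l(\theta_l)\le\Lambda\delta/2$ for $\vt\in[\theta_l,\theta_l+\sqrt\delta]$. For such $\vt$, and for every $m\ge1$, it follows that
\[
|f(\vt)-f(\theta_l)|\le(2+\Lambda/2)\delta,\qquad|f(\theta_m)-f(\theta_{m-1})+d_m|\le2\delta.
\]
Starting from $\theta_l$, go to the last $\theta_m$ within distance $\sqrt\delta$, take one more step if $m<N$, and repeat. Every round except the last advances by more than $\sqrt\delta$, so there are at most $1+|I|/\sqrt\delta$ rounds. Adding the estimates, and using $d_m\ge0$, we get
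\begin{equation}\label{rounds}
-\sum_{m>l}d_m-C\sqrt\delta\le f(\theta_N)-f(\theta_l)\le C\sqrt\delta.
\end{equation}

The lower bound with $l=1$, together with the estimate for the first step, gives (c). If $\vt\in[\theta_{l-1},\theta_l]$, then $f(\theta_l)\le f(\vt)+2\delta$, and the upper bound gives (a).

For (b), let $\vt_2\in[\theta_{l-1},\theta_l]$. If $\vt_1\ge\theta_{l-1}$, then $f(\vt_2)-f(\vt_1)\le\sigma+2\delta$. Otherwise $f(\vt_2)\le f(\theta_{l-1})+\sigma+2\delta$, and we apply (a) to the first $l-1$ steps.
\end{proof}

\end{document}
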